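\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem,hyperref}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Si}{\Sigma}
\newcommand{\Om}{\Omega}
\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\Hb}{\mathbb H}
\newcommand{\Zb}{\mathbb Z}
\newcommand{\Cb}{\mathbb C}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\norm}[1]{\lVert#1\rVert}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[Ground states on non-compact Riemann surfaces]{Ginzburg-Landau Ground States on Non-compact Riemann Surfaces}
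\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q56 (primary); 58E15, 35B32 (secondary)}
\keywords{Ginzburg-Landau equations; Global minimizers; Hyperbolic cusps; Modular forms}

\begin{abstract}
We construct global minimizers of the Ginzburg-Landau energy on line bundles over finite-area hyperbolic surfaces with cusps, for all values of the parameters. In every case we decide whether superconductivity sets in before, at, or after the Abrikosov threshold. This removes the spectral, multiplicity and smallness hypotheses from the existence theorem of Ercolani, Sigal and Zhang, and determines exactly when their conjecture on the minimality of the normal state holds. For Type II superconductors we find the order of the condensation energy at a small distance $\mu$ from the threshold. Besides Abrikosov's $\mu^2$, it can be $\mu^2/|\log\mu|$, an anomalous power of $\mu$, or $e^{-\pi/(2\sqrt\mu)}$. The last law governs bifurcation from the essential spectrum. We also show that local uniqueness fails at self-dual coupling, and we prove global uniqueness theorems in the Type II regime.
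\end{abstract}
\maketitle

\section{Introduction}

Let $\Si=\Hb/\Gamma$ be a hyperbolic surface of finite area $|\Si|$ and genus $g$, with $m\ge1$ cusps and no elliptic points. Let $E\to\Si$ be a unitary line bundle of degree $n\ge1$. This paper is about the Ginzburg-Landau equations
\begin{equation}\label{GL}\tag{GL}
-\Delta_a\psi=\kappa^2(r-|\psi|^2)\psi,\qquad d^*da=\Im(\bar\psi\nabla_a\psi)
\end{equation}
for a section $\psi$ and a unitary connection $a$ of $E$. Here $\nabla_a=d-ia$, and $\kappa,r>0$ are constants. The solutions are the critical points of the gauge-invariant energy
\[
\cE_r(\psi,a)=\int_\Si\Big(\frac12|\nabla_a\psi|^2+\frac12|da|^2+\frac{\kappa^2}4(|\psi|^2-r)^2\Big)\,\omega,
\]
where $\omega$ is the area form. By rescaling, \eqref{GL} is equivalent to the problem with $r=1$ on the surface of curvature $-1/r$. A solution is \emph{normal} if $\psi\equiv0$, and \emph{superconducting} otherwise.

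Ercolani, Sigal and Zhang \cite{ESZ} studied \eqref{GL} by bifurcation theory. Put $b=2\pi n/|\Si|$. Their main theorem asserts that a locally unique superconducting solution exists near a normal one under the following conditions:
\begin{itemize}
\item $b\ne1/2$;
\item $b$ is a simple eigenvalue of the magnetic Laplacian;
\item $\kappa^2r-b$ is small and has the sign of $\kappa-\kappa_c$, for a certain $\kappa_c<1/\sqrt2$.
\end{itemize}
They explain how to drop the second condition for existence. They conjecture that the normal solution is a global minimizer if $\kappa^2r<b$, and that the bifurcating one is a local, and even a global, minimizer if $\kappa^2r>b$ \cite[Conjs.~1.4, 1.5]{ESZ}.

We treat the problem variationally, with none of these conditions. The answer depends on the position of $b$ relative to $1/4$ and $1/2$. These are the values at which a modular form that is not cuspidal ceases to be in $L^4$ and in $L^2$.

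\subsection{Main Results}
As in \cite{ESZ}, we fix a connection $a^b$ with $da^b=b\omega$ and trivial holonomy at the cusps. Let $\Om$ be the space of $L^2$ harmonic $1$-forms. The normal states are the pairs $(0,a^b+\eta)$, $\eta\in\Om$. Let $X^k$ be the space of pairs $(\psi,a^b+\al)$ with $\psi$ and $\al$ in the Sobolev space $H^k$ and $d^*\al=0$. We work in
\[
\cC:=\{(\psi,a):\ a=a^b+\al,\ \ \al,d\al\in L^2,\ \ d^*\al=0,\ \ \psi\in L^4\cap H^1_\loc,\ \ \nabla_a\psi\in L^2\},
\]
which contains all finite-energy elements of $X^1$. A \emph{solution} is a weak solution in $\cC$, and a \emph{ground state} is a minimizer of $\cE_r$ over $\cC$. We set
\[
\tau:=\kappa^2r,\qquad\mu:=\tau-b,\qquad F:=2\big(\cE_r-\cE_r(0,a^b)\big),\qquad F_*:=\inf_\cC F\le0 .
\]

\begin{theorem}[Existence and threshold]\label{thmA}
Let $\Si$ and $E$ be as above.
\begin{enumerate}[label=(\alph*)]
\item Ground states exist for all $\kappa,r>0$. Every solution is smooth and belongs to $X^k$ for all $k$.
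\item For each $\kappa$ there is $\tau_*\in(0,b^2+\frac14]$ such that $F_*<0$ if and only if $\tau>\tau_*$. There is $\kappa_*\in(0,1/\sqrt2\,]$, depending only on $\Si$ and $E$, such that
\[
\begin{cases}
\tau_*<b&\text{if }\kappa<\kappa_*,\\
\tau_*>b&\text{if }\kappa>1/\sqrt2,\ n<m\text{ and }b>1/2,\\
\tau_*=b&\text{in all other cases.}
\end{cases}
\]
Moreover, $\kappa_*=1/\sqrt2$ if and only if $b\ge1/4$.
\item If $\max(\kappa^2,\frac12)\,r\le b$, then every solution is normal.
\end{enumerate}
\end{theorem}

In particular, for $\kappa\ge1/\sqrt2$ and outside the second case of (b), superconducting solutions exist if and only if $\kappa^2r>b$.

Let $H_\eta$ be the space of sections that are holomorphic for $a^b+\eta$, also at the cusps. Let $S_\eta\subset H_\eta$ be the subspace of cusp forms (see Section~\ref{secHol}). With $\br f:=|\Si|^{-1}\int f$, define
\begin{equation}\label{beta}
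\beta_*:=\inf\{\br{|\xi|^4}:\ \eta\in\Om,\ \xi\in H_\eta,\ \br{|\xi|^2}=1\},\qquad
\gamma:=(\kappa^2-\tfrac12)\beta_*+\tfrac12 .
\end{equation}
We write $f\asymp f'$ if $f/f'$ lies between two positive constants independent of $\mu$.

\begin{theorem}[Asymptotics]\label{thmB}
Fix $\kappa$ and let $\mu\downarrow0$.
\begin{enumerate}[label=(\alph*)]
\item Let $\kappa>1/\sqrt2$, and let $n\ge m$ or $b<1/4$. Then $\beta_*$ is finite and attained, and
\[
F_*=-\frac{|\Si|\,\mu^2}{2\gamma}\,(1+o(1)).
\]
Up to gauge transformations and subsequences, the ground states satisfy
\[
a-a^b\to\eta\ \text{in }L^2,\qquad \frac{\psi}{\sqrt\mu}\to\frac{\xi}{\sqrt\gamma}\ \text{in }L^4,\qquad \frac{*da-b}{\mu}\to\frac{1-|\xi|^2}{2\gamma}\ \text{in }L^2,
\]
where $(\eta,\xi)$ attains $\beta_*$.
\item Let $\kappa>1/\sqrt2$ and $n<m$. Then
\[
-F_*\asymp\begin{cases}
\mu^2/|\log\mu|&\text{if }b=1/4,\\
\mu^{1/(1-2b)}&\text{if }1/4<b<1/2,\\
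\exp\big(-\pi/(2\sqrt\mu)\big)&\text{if }b=1/2.
\end{cases}
\]
If $b>1/2$, then $F_*=0$ for small $\mu$.
\item If $\kappa=1/\sqrt2$, then $F_*=-|\Si|\mu^2$ for all $\mu\ge0$. If $\kappa_*<\kappa<1/\sqrt2$, then $-F_*\asymp\mu^2$.
\end{enumerate}
In all these cases the ground states approach the set of normal states in every $X^k$, modulo gauge.
\end{theorem}

\begin{theorem}[Uniqueness and non-uniqueness]\label{thmC}
Let $\mu>0$ be sufficiently small.
\begin{enumerate}[label=(\alph*)]
\item If $\kappa>1/\sqrt2$, $n=m$ and $g=0$, then, up to gauge, \eqref{GL} has exactly one superconducting solution in all of $\cC$.
\item Suppose that $\kappa>1/\sqrt2$, $n=m$, $b>1/2$, and that each cusp is fixed by a non-trivial automorphism of $\Si$. Then the ground state is unique up to gauge.
\item Suppose that $\kappa=1/\sqrt2$ and $\dim H_0\ge2$. Then any given neighbourhood of $(0,a^b)$ in $X^k$ contains, for all small $\mu>0$, a continuum of gauge-inequivalent superconducting ground states.
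\end{enumerate}
\end{theorem}

These results have the following consequences for the conjectures of \cite{ESZ}.

\begin{corollary}\label{cor}
\begin{enumerate}[label=(\alph*)]
\item The normal state is a global minimizer for all $r$ with $\kappa^2r<b$ if and only if $\kappa\ge\kappa_*$. When $b\ge1/4$, this means $\kappa\ge1/\sqrt2$.
\item If $\kappa<\kappa_*$, then no family of solutions that tends to a normal state in $X^k$ as $\mu\downarrow0$ consists of global minimizers.
\item In cases (a) and (b) of Theorem~\ref{thmC}, there is no superconducting solution for $\mu\le0$. For small $\mu>0$ the ground states form a single branch, which bifurcates from a normal state with the leading terms predicted in \cite[Thm.~1.2]{ESZ}.
\end{enumerate}
\end{corollary}

\begin{remark}
All regimes occur for principal congruence subgroups. On $\Hb/\Gamma(5)$ we have $m=12$ and $b=n/10$. Abrikosov's law holds there for $n\le2$ and $n\ge12$. The degrees $n=3,4,5$ give $\mu^{5/2}$, $\mu^5$ and the exponential law, and the transition is delayed for $6\le n\le11$. The logarithmic law holds on $\Hb/\Gamma(4)$ with $n=1$.

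On $\Hb/\Gamma(N)$ with $n=m$ we have $b=6/N$, and each cusp is fixed by an automorphism of order $N$. So Theorem~\ref{thmC}(b) applies for $2\le N\le11$. This includes the explicit example of \cite{ESZ}, which is $N=6$, $n=12$. In genus zero, $n=m$ is exactly the simplicity hypothesis of \cite{ESZ}.
\end{remark}

\begin{remark}
In the example $N=6$, $n=12$ we have $\dim H_0=12$ by the Riemann-Roch theorem. Hence Theorem~\ref{thmC}(c) contradicts the uniqueness assertion of \cite[Thm.~1.1]{ESZ} at $\kappa=1/\sqrt2$. The proof given there treats the nonlinearity as a $C^2$ map $X^k\to X^{k-2}$, which it is not. Indeed, a bump of height $A$ at depth $T$ in a cusp has $H^k$ norm of order $Ae^{-T/2}$, while its cube has $L^2$ norm of order $A^3e^{-T/2}$. We use no result of \cite{ESZ}.

The linearization does not even locate all bifurcations. If $n<m$ and $b>1/2$, then $-\Delta_{a^b+\eta}\ge b+c$ for all $\eta$, with $c>0$ (Lemma~\ref{lemLin}). Yet for $\kappa=1/\sqrt2$ the ground states branch off the normal states at $\tau=b$.
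\end{remark}

\begin{remark}
On compact surfaces, the threshold for $\kappa\ge1/\sqrt2$ was found by Bradlow \cite{Br} in the self-dual case, by Dutour \cite{Du} on flat tori, and by Nagy \cite{Na} in general. Bifurcation in the compact case is studied in \cite{TS,CERS,NO2}. Like these works, we rely on Bogomolny's identity \cite{Bo,JT}. Our proof of Theorem~\ref{thmA}(c) adapts the maximum principle argument of Taubes and Nagy \cite{JT,Na}. Self-dual vortices on complete surfaces of finite area were constructed by Nagy and Oliveira \cite{NO1}; see also \cite{BB}. We give a short proof of the version that we need. Exponential laws like the one in Theorem~\ref{thmB}(b) have been derived by matched asymptotics in holographic models \cite{ILMS}. We know of no earlier result on global minimizers of $\cE_r$ on surfaces with cusps for $\kappa\ne1/\sqrt2$.
\end{remark}

\begin{remark}
Theorem~\ref{thmA} gives a superconducting solution in the whole parameter range of \cite[Thm.~1.1]{ESZ}, since $\kappa_*\ge\kappa_c$ (see Section~\ref{secThr}). For $\kappa<\kappa_*$, however, this solution is not of small amplitude. We do not decide local minimality of small solutions for $\kappa<1/\sqrt2$, nor uniqueness beyond Theorem~\ref{thmC}. We do not compute $\tau_*$ when it differs from $b$, or $\kappa_*$ when $b<1/4$.
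\end{remark}

\subsection{Organization of the paper}
Section~\ref{secPre} fixes the setting, and Section~\ref{secLin} contains the linear estimates. In Section~\ref{secEx} we prove a priori bounds and construct ground states and vortices. Theorem~\ref{thmA} is completed in Section~\ref{secThr}, Theorem~\ref{thmB} in Section~\ref{secAs}, and Theorem~\ref{thmC} and Corollary~\ref{cor} in Section~\ref{secUn}. An elliptic estimate is deferred to the appendix.

\section{Preliminaries}\label{secPre}

The $L^2$ norm and inner product are denoted by $\norm\cdot$ and $(\cdot,\cdot)$. Positive constants $c,C$ may depend on $\Si$, $E$ and $\kappa$, but not on $\mu$. We write
\[
\rho:=|\psi|^2,\quad\bar\rho:=\br\rho,\quad B:=*da,\quad J:=\Im(\bar\psi\nabla_a\psi),\quad\lambda:=\kappa^2-\tfrac12 .
\]

\subsection{Cusps and $1$-forms}
The surface is the union of a compact core and disjoint cusps $Z_j=\{x+iy:y\ge1\}/\Zb$. Put $t=\log y$ on $Z_j$ and $t=0$ on the core. The area element of $Z_j$ is $e^{-t}dx\,dt$, and $[f](t):=\int_0^1f\,dx$ denotes the horocyclic mean. The coordinates $q=e^{2\pi i(x+iy)}$ compactify $\Si$ to a closed Riemann surface $\overline\Si$. Trivial holonomy means that $a^b=b\,dx/y$ in a unitary frame over each $Z_j$. All integrations by parts below are justified with cut-offs $\chi(t-T)$, $T\to\infty$.

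We use two classical facts.
\begin{enumerate}
\item[(S)] Below $1/4$, the spectrum of $-\Delta$ on functions consists of finitely many eigenvalues of finite multiplicity, and $0$ is simple \cite{Iw}. In particular, $\norm{f-\br f}\le C\norm{df}$.
\item[(Y)] A non-negative subharmonic function in $L^2(\Si)$ is constant \cite{Yau}.
\end{enumerate}

By conformal invariance, $\Om$ is the space of harmonic $1$-forms on $\overline\Si$. By the Hodge decomposition and (S), every pair in $\cC$ satisfies
\begin{equation}\label{hodge}
\al=\eta+\al',\quad\eta\in\Om,\quad\al'=-*du,\quad u\in H^1,\quad B=b-\Delta u,\quad\norm{\al'}\le C\norm{B-b}.
\end{equation}
The forms in $\Om$ with periods in $2\pi\Zb$ make up a lattice $\Om_\Zb$, which acts by gauge transformations. We may therefore assume that $\eta$ lies in the compact Voronoi cell $\Om_0$ of $\Om_\Zb$ around $0$.

\subsection{Holomorphic Sections}\label{secHol}
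In an oriented orthonormal frame put $D_a=\nabla_1+i\nabla_2$, a normalized $\bar\partial$-operator, and $\al^c=\al_1+i\al_2$. Then
\begin{equation}\label{Drule}
D_{a+\al}\psi=D_a\psi-i\al^c\psi,\qquad D_{a-*du}(e^u\psi)=e^uD_a\psi .
\end{equation}
Write $D_\eta:=D_{a^b+\eta}$. On $Z_j$ we have $\eta=df_j$, where $f_j$ is smooth in $q$ and vanishes at $q=0$. Multiplying the frame by $e^{if_j}$ gives the \emph{$\eta$-frame}, in which $a^b+\eta=b\,dx/y$ and
\[
D_\eta=y(\partial_x+i\partial_y)-ib .
\]
So a solution of $D_\eta\xi=0$ has the form $y^b\xi_j(q)$ on $Z_j$, with $\xi_j$ holomorphic for $q\neq0$. The space $H_\eta$ consists of the solutions for which all $\xi_j$ are regular at $0$, and $S_\eta$ of those for which all $\xi_j(0)=0$.

By Stokes' theorem, $H_\eta$ is the space of sections of a holomorphic line bundle of degree $n$ on $\overline\Si$. As $\eta$ runs through $\Om/\Om_\Zb$, each such bundle occurs exactly once \cite{GH}. This gives the first of the following two facts. The second follows by integration in the cusps.
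\begin{enumerate}
\item[(H1)] Every effective divisor of degree $n$ on $\overline\Si$ is the divisor of some $\xi\in H_\eta$. Here $\eta$ is unique modulo $\Om_\Zb$, and $\xi$ is unique up to a scalar. In particular, $S_\eta\ne0$ for some $\eta$ if and only if $n\ge m$.
\item[(H2)] For $2\le p<\infty$, the $L^p$ solutions of $D_\eta\xi=0$ form $H_\eta$ if $pb<1$, and $S_\eta$ if $pb\ge1$.
\end{enumerate}

\subsection{Bogomolny Identity}
From $[\nabla_1,\nabla_2]=-iB$ we get
\begin{equation}\label{dJ}
*dJ=|\nabla_a\psi|^2-|D_a\psi|^2-B\rho .
\end{equation}
On $\cC$ the forms $\al$, $d\al$, $J$ and $dJ$ are integrable. Hence $\br B=b$ and
\begin{equation}\label{W}
\norm{\nabla_a\psi}^2=\norm{D_a\psi}^2+\int B\rho .
\end{equation}
If $B$ is bounded and $\psi,D_a\psi\in L^2$, then \eqref{W} applied to cut-offs of $\psi$ shows that $\nabla_a\psi\in L^2$. Put
\[
Q(X,Y):=X^2+XY+\tfrac{\kappa^2}2Y^2,\qquad G:=B-b+\tfrac12(\rho-\bar\rho).
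\]
The form $Q$ is positive definite if $\lambda>0$, and $\br G=0$. Using \eqref{W} we obtain
\begin{align}
F&=\norm{\nabla_a\psi}^2+\norm{B-b}^2+\tfrac{\kappa^2}2\norm\rho^2-\tau\norm\psi^2\label{F1}\\
&=\norm{D_a\psi}^2+\int Q(B-b,\rho)-\mu\norm\psi^2\label{F2}\\
&=\norm{D_a\psi}^2+\norm G^2+\tfrac\lambda2\norm\rho^2+|\Si|\big(\tfrac14\bar\rho^2-\mu\bar\rho\big).\label{F3}
\end{align}
The second equation in \eqref{GL} reads $(\partial_2B,-\partial_1B)=J$. It implies $\bar\psi D_a\psi=(\partial_1+i\partial_2)G$. Thus solutions satisfy
\begin{gather}
|dB|=|J|,\qquad|dG|=|\psi||D_a\psi|,\label{EL1}\\
D_a^*D_a\psi+V\psi=0,\qquad V:=B-\tau+\kappa^2\rho=G+\lambda\rho+\tfrac12\bar\rho-\mu.\label{EL2}
\end{gather}

\section{Linear Estimates}\label{secLin}

Let $\eta\in\Om_0$ and $\psi,D_\eta\psi\in L^2$. Using the $\eta$-frame on $Z_j$, put $v_j:=e^{-t/2}[\psi]$. Let $\psi^\sharp$ equal $\psi$ on the core and $\psi-[\psi]$ on the cusps. With $\delta:=\frac12-b$ we have
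\begin{equation}\label{modes}
\norm\psi^2=\norm{\psi^\sharp}^2+\sum_j\int_0^\infty|v_j|^2dt,\qquad[D_\eta\psi]=ie^{t/2}(v_j'+\delta v_j).
\end{equation}
In particular, $\sum_j\int_0^\infty|v_j'+\delta v_j|^2dt\le\norm{D_\eta\psi}^2$.

\begin{lemma}\label{lemLin}
Suppose either that $n<m$, or that $\eta=0$ and $\psi\perp S_0$. Then, with $C$ independent of $\eta$ and $\psi$,
\begin{equation}\label{sharp}
\norm{\psi^\sharp}^2\le C\Big(\norm{D_\eta\psi}^2+\sum_j|v_j(0)|^2\Big).
\end{equation}
If in addition $b>1/2$, then $\norm\psi\le C\norm{D_\eta\psi}$.
\end{lemma}

\begin{proof}
1. Let $\phi$ be supported in $\{t\ge T\}$, with $T$ large and $[\phi]=0$. By \eqref{W} and Fourier expansion in $x$,
\[
\norm{D_\eta\phi}^2\ge\big((2\pi e^T-b)^2-b\big)\norm\phi^2 .
\]
Since $D_\eta$ commutes with horocyclic means, we can apply this to a cut-off of $\psi^\sharp$. This gives
\begin{equation}\label{tail}
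\int_{t\ge T+1}|\psi^\sharp|^2\le Ce^{-2T}\big(\norm{D_\eta\psi}^2+\norm{\psi^\sharp}^2\big).
\end{equation}

2. Suppose that \eqref{sharp} fails. Then there are $\eta_k\to\eta$ and $\psi_k$ with $\norm{\psi_k^\sharp}=1$ for which the right side of \eqref{sharp} tends to $0$. By \eqref{modes}, the corresponding $v_j$ tend to $0$ locally uniformly. By ellipticity of $D_\eta$, the $\psi_k$ are bounded in $H^1_\loc$. By \eqref{tail}, a subsequence of $\psi_k^\sharp$ converges in $L^2$. The limit is holomorphic and has zero horocyclic means, so it is a unit vector in $S_\eta$. If $n<m$, this contradicts (H1). In the second case it contradicts $(\xi,\psi_k^\sharp)=(\xi,\psi_k)=0$ for $\xi\in S_0$.

3. If $b>1/2$, then $\delta<0$ and
\[
\int_0^\infty|v_j'+\delta v_j|^2dt=\int_0^\infty\big(|v_j'|^2+\delta^2|v_j|^2\big)dt+|\delta||v_j(0)|^2 .
\]
Together with \eqref{modes} and \eqref{sharp}, this proves the last claim.
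\end{proof}

\begin{lemma}\label{lemRig}
Let $n=m$, $b>1/2$ and $S_0=\Cb\xi\neq0$. Then for all $\zeta\in H^1$ and $\eta\in\Om$,
\[
\norm\zeta_{H^1}+\norm\eta\le C\big(\norm{D_0\zeta-i\eta^c\xi}+|(\xi,\zeta)|\big).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lemLin} and \eqref{W}, the operator $D_0$ is bounded below on $H^1\cap\xi^\perp$. As $\Om$ is finite-dimensional, it suffices to show that $D_0\zeta=i\eta^c\xi$ forces $\eta=0$.

Since $n=m$, the section $\xi$ has simple zeros at the cusps and no other zeros. The function $f=\zeta/\xi$ satisfies $\bar\partial f=i\eta^{0,1}$ on $\Si$. On $Z_j$, the section $(f-if_j)\xi$ is holomorphic and square integrable, so it vanishes at the cusp. Hence $f$ extends smoothly to $\overline\Si$. The harmonic form $\eta^{0,1}$ is then $\bar\partial$-exact, so $\eta=0$.
\end{proof}

\section{Existence of Ground States}\label{secEx}

\subsection{A Priori Bounds}

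\begin{proposition}\label{propAp}
Every solution is smooth and satisfies $\rho\le r$. A superconducting solution satisfies
\begin{equation}\label{Bbound}
|B|\le\Lambda-\tfrac12\rho,\qquad\Lambda:=\max(\kappa^2,\tfrac12)\,r .
\end{equation}
For $r$ and $\eta$ in bounded sets, $\psi$, $\al$ and each of their covariant derivatives are uniformly bounded on $\Si$. If $\bar\rho\to0$ along such a family, then $\psi\to0$ and $\al'\to0$ in $C^k_\loc$ and in $H^k$, for all $k$.
\end{proposition}

\begin{proof}
1. Since $d^*\al=0$, the system \eqref{GL} is elliptic and subcritical, so solutions are smooth. We have
\begin{equation}\label{Drho}
\tfrac12\Delta\rho=|\nabla_a\psi|^2-\kappa^2(r-\rho)\rho .
\end{equation}
So $(\rho-r)_+\in L^2$ is subharmonic. By (Y) it is constant, and by \eqref{Drho} the constant is $0$.

2. The second equation in \eqref{GL} gives $-\Delta B=*dJ$. By \eqref{dJ} and \eqref{Drho}, the functions $w_\pm=\Lambda-\frac12\rho\mp B\in L^2$ satisfy
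\[
(-\Delta+\rho)w_\pm=|\nabla_1\psi\pm i\nabla_2\psi|^2+\rho(\Lambda-\tau+\lambda\rho).
\]
The last bracket equals $\lambda\rho$ if $\lambda\ge0$, and $|\lambda|(r-\rho)$ if $\lambda<0$. So the right side is non-negative. The negative part of $w_\pm$ is therefore subharmonic, hence constant. If $\rho\not\equiv0$, the constant is $0$. This proves \eqref{Bbound}.

3. Normal solutions have $B=b$. So $B$ is bounded in all cases, and then so is $\al$, by \eqref{hodge} and Lemma~\ref{lemSup}. Lift the solution to $\Hb$, where all unit discs with the connection $a^b$ are isomorphic. Interior elliptic estimates on these discs bound all derivatives.

4. If $\bar\rho\to0$, then (S) and \eqref{EL1} give $\norm{B-b}\le C\norm J\le C\norm\psi\to0$. So $\norm{\al'}\to0$ by \eqref{hodge}. Convergence in $C^k_\loc$ follows from Step 3 and the Arzel\`a-Ascoli theorem. Convergence in $H^k$ follows because the area is finite.
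\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}(a), (c)]
Averaging \eqref{Bbound} gives $b\le\Lambda-\frac12\bar\rho$ for superconducting solutions. This proves (c). It also shows that
\begin{equation}\label{rhomu}
\bar\rho\le2\mu\qquad\text{for superconducting solutions with }\lambda\ge0 .
\end{equation}

For (a), take a minimizing sequence with $\eta\in\Om_0$. Then $\norm B$, $\norm\rho$ and $\norm{\nabla_a\psi}$ are bounded. By \eqref{hodge}, $\al$ is bounded in $L^2$ and in $H^1_\loc$. Hence $\al\psi$ is bounded in $L^2_\loc$, and $\psi$ in $H^1_\loc$. A subsequence converges weakly in $H^1_\loc$ and strongly in $L^4_\loc$. The three terms of $\cE_r$ are non-negative and lower semicontinuous under this convergence. So the limit lies in $\cC$ and is a minimizer. Any compactly supported variation can be brought back into $\cC$ by a gauge transformation, so minimizers solve \eqref{GL}. The remaining claims follow from Proposition~\ref{propAp}, as $|\Si|<\infty$.
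\end{proof}

\subsection{Vortices}
We solve the Kazdan-Warner equation \cite{KW} by minimization.

\begin{proposition}\label{propV}
For every $\xi\in H_\eta\setminus\{0\}$ and $s>0$ there is $u\in H^1$ such that the \emph{vortex} $(\psi,a)=(e^u\xi,\,a^b+\eta-*du)$ lies in $\cC$ and satisfies $D_a\psi=0$, $G=0$ and $\bar\rho=s$. Its energy is
\begin{equation}\label{Fv}
F=\tfrac\lambda2\norm\rho^2+|\Si|\big(\tfrac14s^2-\mu s\big).
\end{equation}
\end{proposition}

\begin{proof}
Consider the functional
\[
I(u)=\int\Big(\tfrac12|du|^2+\tfrac14|\xi|^2e^{2u}-\tfrac s2u\Big)
\]
on $H^1$. It is finite at $u=-bt$. Let $u_0$ be the mean of $u$ over a fixed disc on which $|\xi|\ge c$. By (S) and Jensen's inequality,
\[
I(u)\ge\tfrac12\norm{du}^2-Cs\norm{du}+ce^{2u_0}-\tfrac s2|\Si|u_0 .
\]
So $I$ is coercive. By Fatou's lemma it has a minimizer, which is smooth by local regularity. The Euler-Lagrange equation is $B=b-\Delta u=b+\frac12(s-\rho)$. Varying $u$ by constants gives $\bar\rho=s$, so $G=0$. Also $D_a\psi=0$ by \eqref{Drule}.

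Away from the zeros of $\psi$ we have $\Delta\log\rho=-2B=\rho-(2b+s)$. So the positive part of $\log(\rho/(2b+s))$ is subharmonic. It lies in $L^2$ because $\rho\in L^1$, and it vanishes by (Y) and the same equation. Thus $\rho$ and $B$ are bounded, and the pair lies in $\cC$. Formula \eqref{Fv} is \eqref{F3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(c)]
For $\lambda=0$ and $\mu>0$, formula \eqref{F3} gives $F\ge-|\Si|\mu^2$, and vortices with $s=2\mu$ attain this bound. So they are ground states. By Proposition~\ref{propAp}, those with $\xi\in H_0$ tend to $(0,a^b)$ in $X^k$ as $\mu\downarrow0$, uniformly in $\xi$. If $\dim H_0\ge2$, then each point of $\Si$ is a zero of some non-zero $\xi\in H_0$, and each such $\xi$ has finitely many zeros. So a continuum of different zero sets occurs.
\end{proof}

\section{The Threshold}\label{secThr}

\subsection{Trial States and a Lower Bound}
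For $\xi\in H_\eta$, $s>0$ and a real, compactly supported Lipschitz function $\phi$, formula \eqref{F2} gives
\begin{equation}\label{trial1}
F(s\phi\xi,a^b+\eta)=s^2\int\big(|d\phi|^2-\mu\phi^2\big)|\xi|^2+\frac{\kappa^2}2s^4\int\phi^4|\xi|^4 .
\end{equation}

Next let $\xi\in H_\eta\cap L^4$ with $\br{|\xi|^2}=1$, and put $\gamma(\xi):=\lambda\br{|\xi|^4}+\frac12$. By (Y), $\Delta C_c^\infty$ is dense among the $L^2$ functions of mean zero. So for $\eps>0$ we can choose $u\in C_c^\infty$ with $\norm{\Delta u-\frac12(|\xi|^2-1)}^2\le\eps|\Si|$. Then \eqref{F3} gives
\begin{equation}\label{trial2}
F(s\xi,\,a^b+\eta-s^2*du)\le|\Si|\Big(\big(\tfrac12\gamma(\xi)+\eps\big)s^4-\mu s^2\Big)+C_\eps s^6 .
\end{equation}

Finally let $\lambda>0$. By \eqref{F2} and \eqref{hodge}, there is $c_0>0$ with
\[
F\ge\int\big(|D_a\psi|^2+c_0|\al'|^2+c_0\rho^2-\mu\rho\big).
\]
By \eqref{Drule} and the Cauchy-Schwarz inequality, $|D_\eta\psi|^2\le(|D_a\psi|^2+c_0|\al'|^2)(1+\rho/c_0)$. This eliminates $\al'$:
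\begin{equation}\label{red}
F\ge\int\Big(\frac{|D_\eta\psi|^2}{1+\rho/c_0}+c_0\rho^2-\mu\rho\Big).
\end{equation}
For $\mu\le1$, ground states satisfy $\rho\le R:=(b+1)/\kappa^2$. For them, the first term of \eqref{red} is at least $c\norm{D_\eta\psi}^2$.

\subsection{The Critical Coupling}
At $\mu=0$ the expression \eqref{F1} is continuous and non-decreasing in $\kappa$. By \eqref{F3} it is non-negative for $\kappa=1/\sqrt2$. So there is $\kappa_*\in[0,1/\sqrt2\,]$ such that
\begin{equation}\label{kstar}
F|_{\mu=0}\ge0\ \text{ on }\cC\iff\kappa\ge\kappa_* .
\end{equation}
A vortex with a zero in $\Si$ has $\norm\rho^2>|\Si|s^2$. By \eqref{Fv}, its energy at $\mu=0$ is negative for small $\kappa$. Thus $\kappa_*>0$.

\begin{proposition}\label{propK}
We have $\kappa_*=1/\sqrt2$ if and only if $b\ge1/4$.
\end{proposition}

\begin{proof}
1. Let $b\ge1/4$. Choose $\xi\in H_\eta$ whose divisor avoids the cusps, so that $\xi\notin L^4$. We claim that the corresponding vortices satisfy $\norm\rho/s\to\infty$ as $s\to0$. By \eqref{Fv}, this gives $F|_{\mu=0}<0$ for each $\lambda<0$ and small $s$, as required.

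Suppose instead that $\norm\rho\le Cs$ along a sequence $s\to0$. Then $\norm{du}\le C\norm{B-b}\to0$, so along a subsequence $u-\br u\to0$ almost everywhere. The sections $\psi/\sqrt s=c_s\,e^{u-\br u}\xi$, where $c_s>0$, are bounded in $L^4$ and have $L^2$ norm $|\Si|^{1/2}$. By Fatou's lemma the $c_s$ are bounded, so we may assume $c_s\to c_\infty$. As the area is finite, the $L^4$ bound gives $\psi/\sqrt s\to c_\infty\xi$ in $L^2$. Hence $c_\infty\ne0$. Then $\xi\in L^4$ by Fatou's lemma, a contradiction.

2. Let $b<1/4$. We first note that for every $\ell<1/4$,
\begin{equation}\label{scal}
\ell\norm f^2\le\norm{df}^2+C_\ell\norm f_{L^1}^2\qquad(f\in H^1).
\end{equation}
Indeed, by (S) we have $\frac14\norm f^2\le\norm{df}^2+\frac14\sum_i|(e_i,f)|^2$ for finitely many eigenfunctions $e_i$. Approximating each $e_i$ in $L^2$ by a bounded function gives \eqref{scal}.

3. Let $\mu=0$ and $\frac12\le\kappa<1/\sqrt2$, and let $(\psi,a)$ be a ground state. Then $\rho\le r<1$. Put
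\[
\mathcal B:=\norm{D_a\psi}^2+\norm G^2+\tfrac14|\Si|\bar\rho^2 .
\]
We claim that $\norm\rho^2\le C\mathcal B$, with $C$ independent of $\kappa$. By \eqref{F3}, this gives $F_*=0$ for $|\lambda|\le2/C$, and so $\kappa_*<1/\sqrt2$.

Choose $\eps>0$ and $\ell$ with $(1+\eps)(b+\eps)<\ell<1/4$. If $\bar\rho>\eps$, the claim follows from $\norm\rho^2\le|\Si|\bar\rho$. So let $\bar\rho\le\eps$, and put $P\psi=\nabla_1\psi-i\nabla_2\psi$. Then
\[
2|\nabla_a\psi|^2=|P\psi|^2+|D_a\psi|^2,\qquad|d\rho|\le|\psi|\big(|P\psi|+|D_a\psi|\big).
\]
Applying \eqref{W} to the section $\psi^2$ of $E^2$, whose curvature is $2B$, we find
\[
\int\rho|P\psi|^2=\int\rho|D_a\psi|^2+\int B\rho^2 .
\]
Since $B\le b+\eps/2+G$ and $\rho<1$, it follows that
\[
\norm{d\rho}^2\le(1+\eps)\int B\rho^2+C\norm{D_a\psi}^2\le(1+\eps)(b+\eps)\norm\rho^2+C\mathcal B .
\]
Now \eqref{scal} with $f=\rho$ proves the claim.
\end{proof}

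The constant $\kappa_c$ of \cite{ESZ} is defined by $\gamma(\xi)=0$, for a normalized $\xi\in H_0$. If $\xi\in L^4$, then \eqref{trial2} shows that $\kappa_*\ge\kappa_c$. Otherwise $b\ge1/4$, and $\kappa_*=1/\sqrt2$.

\begin{proof}[Proof of Theorem~\ref{thmA}(b)]
Let $\tau_*$ be the infimum of $F|_{\tau=0}/\norm\psi^2$ over the pairs with $\psi\ne0$. By \eqref{F1}, $F_*<0$ if and only if $\tau>\tau_*$. Part (c) gives $\tau_*>0$. By \eqref{kstar}, $\tau_*\ge b$ if and only if $\kappa\ge\kappa_*$.

Take $a=a^b$ and a small section $\psi=e^{t/2}v(t)$, compactly supported in a cusp. Then $\norm{D_0\psi}^2=\int(|v'|^2+\delta^2|v|^2)dt$. Slowly varying $v$ give $\tau_*\le b+\delta^2=b^2+\frac14$.

Further, $\tau_*\le b$ in each of the following cases:
\begin{itemize}
\item $\lambda\le0$, by \eqref{Fv} with $s=2\mu$;
\item $b=1/2$, by the bound just proved;
\item $n\ge m$ or $b<1/2$, by \eqref{trial1} with a non-zero $\xi\in H_\eta\cap L^2$, a wide cut-off $\phi$ and small $s$.
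\end{itemize}
There remains the case $\lambda>0$, $n<m$, $b>1/2$. Here \eqref{red} and Lemma~\ref{lemLin} give $F\ge(c-\mu)\norm\psi^2$ for ground states with $\mu\le1$. So $\tau_*>b$. Proposition~\ref{propK} completes the proof.
\end{proof}

\section{Asymptotics of the Ground States}\label{secAs}

\subsection{The Abrikosov Regime}
Let $\lambda>0$, and let $n\ge m$ or $b<1/4$. By (H1) and (H2), $\beta_*<\infty$. We call a family of pairs with $\mu\downarrow0$ \emph{almost minimizing} if $\eta\in\Om_0$ and
\[
F\le-\frac{|\Si|\mu^2}{2\gamma}+o(\mu^2).
\]
By \eqref{trial2} with $s^2=\mu/\gamma$, ground states are almost minimizing.

\begin{lemma}\label{lemAb}
An almost minimizing family satisfies $F=-|\Si|\mu^2/(2\gamma)+o(\mu^2)$ and $\norm{D_a\psi}+\norm G=o(\mu)$. Along a subsequence, $\eta\to\eta_0$ and $\psi/\sqrt\mu\to\xi/\sqrt\gamma$ in $L^4$, where $(\eta_0,\xi)$ attains $\beta_*$.
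\end{lemma}

\begin{proof}
Since $F\le0$, formula \eqref{F3} gives $\norm{D_a\psi}^2+\norm G^2+\frac\lambda2\norm\rho^2\le C\mu\norm\rho$. So $\norm{D_a\psi}$, $\norm G$, $\norm\rho$ and $\norm{B-b}$ are $O(\mu)$. In particular, $\al'\to0$ in $H^1_\loc$.

The sections $\varphi=\psi/\sqrt\mu$ are bounded in $L^4$, and $\nabla_a\varphi$ is bounded in $L^2$ by \eqref{W}. Pass to a subsequence along which $\eta\to\eta_0$ and $\varphi\to\varphi_0$ weakly in $L^4$ and in $H^1_\loc$. The $L^4$ bound makes the tails in the cusps uniformly small in $L^2$, so $\varphi\to\varphi_0$ in $L^2$. Moreover $D_{\eta_0}\varphi_0=0$, so $\varphi_0\in H_{\eta_0}$ by (H2). With $p=\br{|\varphi_0|^2}$, formula \eqref{F3} gives
\[
\liminf\frac{F}{|\Si|\mu^2}\ge\frac\lambda2\br{|\varphi_0|^4}+\frac{p^2}4-p\ge\frac\gamma2p^2-p\ge-\frac1{2\gamma}.
\]
By hypothesis, all three inequalities are equalities. Hence $p=1/\gamma$, the section $\xi=\sqrt\gamma\,\varphi_0$ attains $\beta_*$, and $\norm{D_a\psi}+\norm G=o(\mu)$. Also $\norm\varphi_{L^4}\to\norm{\varphi_0}_{L^4}$, so the convergence in $L^4$ is strong. As the argument applies to every subsequence, the lemma follows.
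\end{proof}

\subsection{The Anomalous Regimes}
In this subsection $\lambda>0$ and $n<m$. For the upper bounds we fix a non-zero $\xi\in H_\eta$. It is not a cusp form, so $A:=\sum_j|\xi_j(0)|^2>0$. On $Z_j$ we have
\begin{equation}\label{xi}
e^{-t}[|\xi|^2]=e^{-2\delta t}\big(|\xi_j(0)|^2+O(e^{-t})\big),\qquad|\xi|\le Ce^{bt}.
\end{equation}

\begin{proposition}\label{propPow}
Let $\frac14\le b<\frac12$. Put $T_\mu=|\log\mu|/(2\delta)$ and $I_\mu=\int_0^{T_\mu}e^{(4b-1)t}dt$. Then $-F_*\asymp\mu^2/I_\mu$.
\end{proposition}

\begin{proof}
1. In \eqref{trial1}, let $\phi=1$ for $t\le T_\mu+\ell$, and let $\phi$ decrease linearly to $0$ over the next unit interval. By \eqref{xi}, $\int|d\phi|^2|\xi|^2\le C\mu e^{-2\delta\ell}$. For a large fixed $\ell$ we obtain $F\le-c\mu s^2+CI_\mu s^4$. Optimizing in $s$ gives $F_*\le-c\mu^2/I_\mu$.

2. Let $(\psi,a)$ be a ground state. Put $\eps=\norm{D_\eta\psi}$ and $s=\max_j|v_j(0)|$. Since $\delta>0$, \eqref{modes} gives
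\[
v_j=v_j(0)e^{-\delta t}+w_j,\qquad\norm{w_j}_{L^2(dt)}+\norm{w_j}_\infty\le C\eps .
\]
With Lemma~\ref{lemLin}, this yields $\norm\psi^2\le C(s^2+\eps^2)$. For small $\mu$, \eqref{red} then gives
\begin{equation}\label{pow}
0>F_*\ge c\eps^2+c_0\norm\rho^2-C\mu s^2 .
\end{equation}
Hence $\eps\le C\sqrt\mu\,s=Cse^{-\delta T_\mu}$. In a cusp with $|v_j(0)|=s$, we therefore have $|v_j|\ge\frac12se^{-\delta t}$ for $t\le T_\mu-C$. It follows that
\[
\norm\rho^2\ge\int_0^\infty|v_j|^4e^tdt\ge cI_\mu s^4 .
\]
Now \eqref{pow} gives $F_*\ge cI_\mu s^4-C\mu s^2\ge-C\mu^2/I_\mu$.
\end{proof}

\begin{proposition}\label{propExp}
Let $b=1/2$. Then $-F_*\asymp e^{-\pi/(2\sqrt\mu)}$.
\end{proposition}

\begin{proof}
1. Let $T=\pi/(2\sqrt\mu)+\ell$ and $k=\pi/(2T)$. In \eqref{trial1}, take $\phi=\cos kt$ for $t\le T$ and $\phi=0$ for $t>T$. We have $k^2=\mu(1-\ell/T)^2$, so $(k^2-\mu)T\le-\mu\ell$. By \eqref{xi},
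\[
\int\big(|d\phi|^2-\mu\phi^2\big)|\xi|^2\le\tfrac12A(k^2-\mu)T+C\mu\le-\mu
\]
for a large fixed $\ell$. Since $\phi\le k(T-t)$, we also have $\int\phi^4|\xi|^4\le C\mu^2e^T$. Thus $F\le-\mu s^2+C\mu^2e^Ts^4$. Optimizing in $s$ gives $F_*\le-ce^{-T}$.

2. Let $(\psi,a)$ be a ground state. On $Z_j$ put $p=1+[\rho]/c_0$. By \eqref{modes} with $\delta=0$ and the Cauchy-Schwarz inequality,
\[
\frac{|v_j'|^2}{p}\le e^{-t}\Big[\frac{|D_\eta\psi|^2}{1+\rho/c_0}\Big].
\]
In \eqref{red}, we estimate $\mu\norm{\psi^\sharp}^2$ by \eqref{sharp}. This gives $F_*\ge(1-C_1\mu)\sum_jI_j$ for some constant $C_1$, where $k^2:=\mu/(1-C_1\mu)$ and
\[
I_j:=\int_0^\infty\Big(\frac{|v_j'|^2}p-k^2|v_j|^2+c_0[\rho]^2e^{-t}\Big)dt-C_1k^2|v_j(0)|^2 .
\]
Since $1/k=1/\sqrt\mu+O(\sqrt\mu)$, it suffices to prove that $I_j\ge-Ce^{-\pi/(2k)}$.

3. Drop the index $j$. Put $\theta(t)=k\big(C_1+\int_0^tp\big)$, and define $S$ by $\theta(S)=\frac\pi2-k$. On $[0,S]$,
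\[
\big(k|v|^2\tan\theta\big)'=k^2p\,(1+\tan^2\theta)|v|^2+2k\tan\theta\,\Re(\bar vv')\ge k^2|v|^2-\frac{|v'|^2}p .
\]
We integrate this over $[0,S]$, using $k\tan\theta(0)\ge C_1k^2$ and $k\tan\theta(S)\le1$. Together with $|v|^2\le Re^{-t}$, this gives
\[
I\ge-Re^{-S}-k^2Re^{-S}+c_0\int_0^S[\rho]^2e^{-t}dt\ge e^{-S}(c_0M^2-2R),\qquad M:=\int_0^S[\rho]\,dt .
\]
The last step is the Cauchy-Schwarz inequality. So $I\ge0$ unless $M^2\le2R/c_0$. In that case $S=\pi/(2k)-1-C_1-M/c_0\ge\pi/(2k)-C$, and hence $I\ge-Ce^{-\pi/(2k)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Part (a) follows from Lemma~\ref{lemAb}. Part (b) follows from Propositions~\ref{propPow} and~\ref{propExp} and Theorem~\ref{thmA}(b). Indeed, $I_\mu\asymp|\log\mu|$ if $b=1/4$, and $I_\mu\asymp\mu^{-(4b-1)/(1-2b)}$ if $1/4<b<1/2$.

For $\lambda\le0$, formula \eqref{Fv} with $s=2\mu$ gives $F_*\le-|\Si|\mu^2$. If $\lambda=0$, equality holds by \eqref{F3}. If $\kappa>\kappa_*$, then \eqref{F1} and \eqref{kstar} give
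\[
F\ge\tfrac12(\kappa^2-\kappa_*^2)\norm\rho^2-C\mu\norm\rho .
\]
Hence $F_*\ge-C\mu^2$, and $\norm\rho\le C\mu$ for ground states. This proves (c). By this bound or by \eqref{rhomu}, $\bar\rho\to0$ in all cases. So the last assertion follows from Proposition~\ref{propAp}.
\end{proof}

\section{Uniqueness}\label{secUn}

In this section $\lambda>0$, $n=m$ and $b>1/2$. By (H1), there is exactly one class $\eta$ modulo $\Om_\Zb$ with $S_\eta\ne0$. Replacing $a^b$ by $a^b+\eta$ does not change $\cC$. So we assume that $S_0=\Cb\xi$, with $\br{|\xi|^2}=1$. By (H2), $\beta_*=\br{|\xi|^4}$.

We call a family of solutions \emph{uniformly small} if $\norm\psi_\infty+\norm{B-b}_\infty\to0$ as $\mu\downarrow0$.

\subsection{A Comparison Lemma}

\begin{lemma}\label{lemCmp}
Let $(\psi_1,a_1)$ and $(\psi_2,a_2)$ be almost minimizing families of solutions, and let the first be uniformly small. Then for small $\mu$, either the two solutions are gauge equivalent or $F(\psi_2,a_2)>F(\psi_1,a_1)$.
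\end{lemma}

\begin{proof}
1. Subscripts $1$ and $2$ refer to the two solutions. By Lemma~\ref{lemAb}, after constant phase rotations,
\[
\eta_i\to0,\qquad\norm{\psi_i-\sqrt{\mu/\gamma}\,\xi}=o(\sqrt\mu),\qquad\norm{D_{a_1}\psi_1}=o(\mu).
\]
We may also assume that $(\psi_1,\psi_2)>0$. By Lemma~\ref{lemSup}, and by interpolation with the derivative bounds of Proposition~\ref{propAp}, the quantities $\al_1$, $V_1$ and $D_{a_1}\psi_1$ tend to $0$ in $L^\infty$. Write
\[
\phi:=\psi_2-\psi_1=\sigma\psi_1+\zeta,\quad\zeta\perp\psi_1,\qquad\al:=a_2-a_1=\eta+\al'.
\]
Here $\sigma$ is real, $\sigma\to0$, and $\norm\zeta=o(\sqrt\mu)$.

2. Put $Y:=D_{a_2}\psi_2-D_{a_1}\psi_1=D_{a_1}\phi-i\al^c\psi_1-i\al^c\phi$. We expand \eqref{F2} around the first solution, using $\rho_2-\rho_1=2\Re(\bar\psi_1\phi)+|\phi|^2$. The terms linear in $(\phi,\al)$ add up to the first variation, which vanishes. This leaves the exact identity
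\begin{equation}\label{diff}
F(\psi_2,a_2)-F(\psi_1,a_1)=\cP+\int V_1|\phi|^2-2\Re(D_{a_1}\psi_1,i\al^c\phi),
\end{equation}
where
\[
\cP:=\norm Y^2+\int Q(B_2-B_1,\rho_2-\rho_1)\ge c\big(\norm Y^2+\norm{\al'}^2+\norm{\rho_2-\rho_1}^2\big).
\]

3. By \eqref{Drule},
\[
D_0\zeta-i\sqrt{\mu/\gamma}\,\eta^c\xi=Y+i\al'^c\psi_2-\sigma D_{a_1}\psi_1+i\al_1^c\zeta+i\eta^c\big(\psi_2-\sqrt{\mu/\gamma}\,\xi\big).
\]
Since $\psi_2$ is bounded, the right side has norm at most $C\sqrt\cP+o\big(\mu|\sigma|+\norm\zeta+\sqrt\mu\norm\eta\big)$. Since $\zeta\perp\psi_1$, we have $(\xi,\zeta)=o(\norm\zeta)$. Finally, the identity
\[
\int(\rho_2-\rho_1)=(2\sigma+\sigma^2)\norm{\psi_1}^2+\norm\zeta^2
\]
gives $\mu|\sigma|\le C\sqrt\cP+o(\norm\zeta)$. We apply Lemma~\ref{lemRig} and absorb the small terms:
\begin{equation}\label{coer}
\norm\zeta_{H^1}+\norm{\al'}+\sqrt\mu\norm\eta+\mu|\sigma|\le C\sqrt\cP .
\end{equation}
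In particular, $\norm\phi\le C\sqrt{\cP/\mu}$.

4. By \eqref{EL2} and \eqref{coer},
\[
\int V_1|\phi|^2=-\sigma^2\norm{D_{a_1}\psi_1}^2-2\sigma\Re(D_{a_1}\psi_1,D_{a_1}\zeta)+\int V_1|\zeta|^2=o(\cP).
\]
Similarly,
\[
|(D_{a_1}\psi_1,\al^c\phi)|\le C\norm{D_{a_1}\psi_1}\big(\norm\eta\norm\phi+|\sigma|\norm{\al'}\big)+\norm{D_{a_1}\psi_1}_\infty\norm{\al'}\norm\zeta=o(\cP).
\]
So \eqref{diff} is at least $\cP/2$ for small $\mu$. If $\cP=0$, the two solutions coincide by \eqref{coer}.
\end{proof}

\subsection{Symmetric Surfaces}

\begin{proof}[Proof of Theorem~\ref{thmC}(b)]
By Lemma~\ref{lemCmp}, it suffices to construct one uniformly small, almost minimizing family of solutions.

1. The section $\xi$ has no zeros in $\Si$. It satisfies $\Delta\log|\xi|=-b$, and $\log|\xi|=bt-2\pi y+O(1)$ in each cusp. So an automorphism of $\Si$ changes $\log|\xi|$ by a bounded harmonic function. This function is constant, and it vanishes by the normalization of $\xi$. In the frame $\xi/|\xi|$ we have $a^b=-*d\log|\xi|$. Hence the finite group $\operatorname{Aut}\Si$ acts on $E$ and preserves $\xi$ and $a^b$.

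2. Minimize $F$ over the invariant pairs with $\eta\in\Om_0$, as in Section~\ref{secEx}. The function $u$ in \eqref{trial2} can be made invariant by averaging, so the minimizers are almost minimizing. By Lemma~\ref{lemAb}, $\eta\to0$, so the constraint $\eta\in\Om_0$ is inactive for small $\mu$. Averaging an arbitrary variation over the group shows that the minimizers solve \eqref{GL}.

3. A non-trivial automorphism fixing the $j$-th cusp acts on $Z_j$ by $x\mapsto x+\vartheta$, with $\vartheta\notin\Zb$. Since $|\xi|$ is invariant and $\xi_j$ has a simple zero, $\xi(x+\vartheta,y)=e^{2\pi i\vartheta}\xi(x,y)$. The function $\psi/\xi$ is invariant, so $\psi$ obeys the same rule. Therefore $[\psi]=0$.

The horocycle at height $t$ has length $e^{-t}$. So the uniform gradient bound gives $|\psi|\le Ce^{-t}$, and then $|dB|\le Ce^{-t}$ by \eqref{EL1}. By Proposition~\ref{propAp}, $\psi\to0$ and $B\to b$ locally uniformly. With the two bounds, the convergence is uniform on $\Si$.
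\end{proof}

\subsection{Genus Zero}
Now let $g=0$. Then $\Om=0$ and $b=m/(m-2)>1$.

\begin{lemma}\label{lemSm}
Every family of superconducting solutions with $\mu\downarrow0$ is uniformly small.
\end{lemma}

\begin{proof}
1. By \eqref{rhomu} and Proposition~\ref{propAp}, $\psi$ and $\al$ tend to $0$ in $C^k_\loc$. Fix a cusp and write $a=a_xdx+a_ydy$. Put $U=[\rho]^{1/2}$ and $h=e^t[a_x]$. Then $h$ is uniformly bounded, $h-h'=[B]$, and $|[B]'|\le CU$ by \eqref{EL1}.

On a horocycle, the operator $-iy\nabla_x$ has eigenvalues $2\pi ky-h$, $k\in\Zb$. So $[|y\nabla_x\psi|^2]\ge h^2U^2$ for $t\ge t_0$, with $t_0$ independent of $\mu$. Also $[|y\nabla_y\psi|^2]\ge U'^2$. Averaging \eqref{Drho} therefore gives
\[
U''-U'\ge(h^2-\tau)U\qquad\text{for $t\ge t_0$, wherever $U>0$.}
\]

2. As $b>1$, we can fix small $\eps,\sigma>0$ with $(b-\eps)^2-b>\sigma+\sigma^2$. Let $T\le\infty$ be the first $t\ge t_0$ at which $\max(U,|h-b|)=\eps$. For $t_0\le t\le T$ and small $\mu$, the maximum principle and the bound on $[B]'$ give
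\begin{equation}\label{barrier}
U\le o(1)e^{-\sigma t}+\eps e^{(1+\sigma)(t-T)},\qquad|[B]-b|\le o(1)+Ce^{(1+\sigma)(t-T)}.
\end{equation}
If $T=\infty$, the last terms are absent. Since $|\psi|$ and $B$ oscillate by $O(e^{-t})$ along horocycles, the lemma then follows.

3. Suppose that $T<\infty$ along a sequence. Then $T\to\infty$. Lift the cusp to $\Hb$ and pull back by $z\mapsto e^Tz$, which preserves $b\,dx/y$. The resulting solutions have period $e^{-T}$ in $x$, and they obey the bounds of Proposition~\ref{propAp}. A subsequence converges in $C^k_\loc(\Hb)$ to an $x$-independent solution with $\tau=b$. In a suitable gauge the limit is $\psi=u(t)$, $a=h(t)\,dx/y$. The functions $u,u',h,h'$ are bounded, $B=h-h'$, and
\begin{equation}\label{ode}
u''-u'=(h^2-b+\kappa^2|u|^2)u,\qquad h''-h'=|u|^2h,\qquad\max\big(|u(0)|,|h(0)-b|\big)=\eps .
\end{equation}
By \eqref{barrier}, $u$ and $B-b$ are $O(e^{(1+\sigma)t})$ as $t\to-\infty$. A bounded function $f$ with $f-f'=w$ equals $e^t\int_t^\infty e^{-s}w\,ds$. Applying this to $h-b$ and to $u'$, we see that $h-b$, $h'$ and $u'$ are $O(e^t)$ as $t\to-\infty$.

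4. The differential equations in \eqref{ode} are the Euler-Lagrange equations of $\int Le^{-t}dt$, where
\[
L=|u'|^2+h^2|u|^2+(B-b)^2-b|u|^2+\tfrac{\kappa^2}2|u|^4 .
\]
Since $L$ does not depend explicitly on $t$, we have the first of the following identities. The second is a direct computation.
\begin{align*}
Le^{-t}&=-\Big(e^{-t}\big(L-2|u'|^2+2h'(B-b)\big)\Big)',\\
Le^{-t}&=\big(|u'-hu|^2+Q(B-b,|u|^2)\big)e^{-t}+\big(h|u|^2e^{-t}\big)'.
\end{align*}
Integrate both over $\mathbb R$. The boundary terms vanish by Step 3. As $Q$ is positive definite, we get $u=0$ and $B=b$. Since $h$ is bounded, $h=b$. This contradicts the last condition in \eqref{ode}.
\end{proof}

\begin{lemma}\label{lemAll}
Every family of superconducting solutions with $\mu\downarrow0$ is almost minimizing.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lemSm} and~\ref{lemSup}, $\norm\psi_\infty+\norm\al_\infty\to0$. Write $\al=-*du$, with $u=0$ at a fixed point, and put $\xi_a=e^u\xi$. Then $D_a\xi_a=0$. Also $\xi_a\to\xi$ uniformly, because $|u|\le o(1)(1+t)$ and $|\xi|\le Cy^be^{-2\pi y}$.

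Decompose $\psi=s\xi_a+\zeta$ with $\zeta\perp\xi_a$. Absorbing the small terms in Lemma~\ref{lemRig}, we get $\norm\zeta\le C\norm{D_a\zeta}=C\norm{D_a\psi}$. Pairing \eqref{EL2} with $\zeta$, and using (S) and \eqref{EL1}, we find
\[
\norm{D_a\psi}^2\le\norm\psi_\infty\norm{G+\lambda\rho}\norm\zeta+\mu\norm\zeta^2,\qquad\norm G\le C\norm\psi_\infty\norm{D_a\psi}.
\]
Hence
\[
\norm{D_a\psi}+\norm G+\norm\zeta=o(\norm\rho).
\]
Since $\norm\rho\le\norm\psi_\infty\norm\psi$, this gives $\norm\zeta=o(\norm\psi)$. Since $\norm\zeta_\infty\to0$, it also gives $\norm\zeta_{L^4}^2\le\norm\zeta_\infty\norm\zeta=o(\norm\psi_{L^4}^2)$. Thus $\br{\rho^2}=(\beta_*+o(1))\bar\rho^2$.

Pairing \eqref{EL2} with $\psi$ now yields $(\gamma+o(1))\bar\rho^2=\mu\bar\rho$. So $\bar\rho=(1+o(1))\mu/\gamma$, and the lemma follows from \eqref{F3}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}(a)]
Superconducting solutions exist by Theorem~\ref{thmA}. Suppose that there are two inequivalent ones for each $\mu$ in a sequence $\mu\downarrow0$. By Lemmas~\ref{lemSm} and~\ref{lemAll}, Lemma~\ref{lemCmp} applies to them in both orders. So each has strictly larger energy than the other, which is impossible.
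\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (a) follows from Theorem~\ref{thmA}(b). If $\kappa<\kappa_*$ and $\mu\ge0$, then $F_*\le F_*|_{\mu=0}<0$, while $F\ge-\tau\norm\psi^2$ by \eqref{F1}. So ground states keep $\norm\psi$ away from zero as $\mu\downarrow0$, which proves (b). Part (c) combines Theorems~\ref{thmA}(c), \ref{thmB}(a) and~\ref{thmC}.
\end{proof}

\appendix
\section{A Uniform Bound for $1$-forms}

\begin{lemma}\label{lemSup}
Every co-closed $1$-form $\al\in L^2$ satisfies $\norm\al_\infty\le C(\norm{d\al}_\infty+\norm\al)$.
\end{lemma}

\begin{proof}
On $\{t\le1\}$ this is an interior elliptic estimate. On a cusp, write $\al=\al_xdx+\al_ydy$ and $A=\al_x-i\al_y$. Then $|\al|=y|A|$ and $|\partial_{\bar z}A|=|d\al|/(2y^2)$. Put
\[
A_1(z)=\int_{Z_j}\big(\cot\pi(z-z')+i\big)\,\partial_{\bar z}A(z')\,dx'dy' .
\]
The kernel is a locally integrable fundamental solution of $\partial_{\bar z}$ on the cylinder. It is $O(e^{-2\pi(y-y')})$ for $y'<y-1$, and it is bounded for $y'>y+1$. Hence $|A_1|\le C\norm{d\al}_\infty/y$.

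The function $A-A_1$ is holomorphic and periodic. Its norm in $L^2(Z_j,dx\,dy)$ is at most $C(\norm\al+\norm{d\al}_\infty)$. So its Fourier series contains only positive frequencies, and
\[
|A-A_1|\le Ce^{-2\pi y}\big(\norm\al+\norm{d\al}_\infty\big)\qquad(y\ge2).\qedhere
\]
\end{proof}

\end{document}
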